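\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\sh}{\chi^{sh}_{-}}

\begin{document}

\title{Cyclic covers and the strong Heegaard gradient conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for a surface bundle to have a strongly irreducible
Heegaard splitting made from two fibers. Applying it to cyclic covers, we
find a closed hyperbolic 3-manifold which has, for every $n\geq 2$, a cyclic
cover of degree $2n^2$ with a strongly irreducible splitting of genus $8n+1$.
This disproves Lackenby's strong Heegaard gradient conjecture. It also shows
that his square root lower bound for regular covers is sharp.
\end{abstract}

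\section{Introduction}

This paper concerns the genus of strongly irreducible Heegaard splittings in
finite covers of a fixed 3-manifold. A splitting lifted to a large cover tends
to acquire disjoint compressing disks on its two sides, and Casson and Gordon
\cite{CG} showed how to use such disks to find essential surfaces. It is
natural to expect that any splitting whose genus is small compared with the
covering degree has such disks.

Lackenby \cite{L1} made this precise in the \emph{strong Heegaard gradient
conjecture}: in the finite covers of a closed orientable hyperbolic
3-manifold, the genus of a strongly irreducible splitting is at least a
fixed positive multiple of the degree. He proved this for the cyclic covers
dual to a fixed homology class. For arbitrary regular covers he proved a
lower bound proportional to the square root of the degree \cite{L2}. His
companion conjecture, on the ordinary Heegaard gradient, follows from Agol's
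virtual fibering theorem \cite{A}. As far as we know, the strong conjecture
has remained open.

We shall show that it is false, and that the square root is the correct order
of growth, even for cyclic covers.

The idea comes from the work of Masters, Menasco and Zhang \cite{MMZ} on
tunnel number one manifolds. They lift a curve to the infinite cyclic cover
of a surface and measure its width. In finite cyclic covers of degree beyond
the width, prescribed lifts are disjoint, while the two extreme ends of the
curve still intersect enough to rule out compressions. We apply this to the
image of a curve under the $n$-th power of a monodromy. Its width is at most
$2n$. Disjointness lets us assemble a Heegaard surface from two fibers in a
cover of degree $2n^2$, and the extreme ends force its compressing disks to
intersect.

The last step also draws on earlier work. Casson and Gordon produced strongly
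irreducible splittings by twisting weakly reducible ones (see the appendix of
\cite{MoS}). Masur and Schleimer \cite{MS} and Li \cite{Li} bounded the
projections of disk sets to subsurfaces, and Johnson, Minsky and Moriah
\cite{JMM} studied splittings for which these projections are far apart. We
prove directly the case of those bounds that we need.

For other results on Heegaard genus in covers and in surface bundles, see
\cite{BS}, \cite{Ma}, \cite{R}.

\section{Definitions, notation, and statement of results}
\label{defs}

All manifolds are orientable, and all homeomorphisms preserve orientation. A
\emph{curve} is an essential simple closed curve. A Heegaard splitting
$N=H\cup_\Sigma H'$ is \emph{strongly irreducible} if the boundary of every
essential disk in $H$ meets the boundary of every essential disk in $H'$. Let
$\sh(N)$ be the least value of $-\chi(\Sigma)$ over such splittings, or
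$\infty$ if there are none. The \emph{strong Heegaard gradient} of a family
of covers $M_i\to M$ of degrees $d_i$ is
\[
 \liminf_i\ \sh(M_i)/d_i .
\]
The strong Heegaard gradient of $M$ is that of the family of all its finite
covers. The conjecture asserts that it is positive when $M$ is closed and
hyperbolic.

A \emph{subsurface} $Z$ is compact, connected and $\pi_1$-injective, and is
not a disk, an annulus or a pair of pants. Its \emph{arc and curve graph} has
a vertex for each isotopy class of essential arcs or non-peripheral curves in
$Z$. Endpoints may slide along $\p Z$, and two vertices are adjacent if they
have disjoint representatives.

A curve or proper arc $\gamma$ \emph{cuts} $Z$ if it cannot be isotoped off
the interior of $Z$. In that case, put $\gamma$ in minimal position with
$\p Z$, and let $\pi_Z(\gamma)$ be the set of vertices given by the components
of $\gamma\cap Z$. Set
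\[
 d_Z(\gamma,\gamma')=\operatorname{diam}
 \big(\pi_Z(\gamma)\cup\pi_Z(\gamma')\big).
\]
This makes sense even if $\gamma$ and $\gamma'$ lie in different surfaces,
each containing a copy of $Z$.

Let $R$ be a closed surface. Let $c,c'\subset R$ be curves with disjoint
annular neighborhoods $C,C'$. Let $Y\subset R-\operatorname{int}(C\cup C')$ be
a subsurface such that $\p C\cup\p C'\subset\p Y$.

\begin{dfn}\label{end}
A homeomorphism $h:R\to R$ satisfies the \emph{end condition} if there are
curves $e,e'$, each meeting each of $C$ and $C'$ in a single spanning arc,
such that:
\begin{enumerate}
\item $h(C)$ is disjoint from $C'$.
\item $h(C)$ is disjoint from $e$, and $h^{-1}(C')$ is disjoint from $e'$.
\item The curves $h(c)$ and $h^{-1}(c')$ cut $Y$.
\item $d_Y(e,e')\geq 20$.
\end{enumerate}
\end{dfn}

We write the mapping torus of $h$ as
$N_h=R\times[0,2]\,/\,(x,2)\sim(h(x),0)$. Our results are:

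\begin{thm}\label{criterion}
If $h$ satisfies the end condition, then $N_h$ has a strongly irreducible
Heegaard splitting of genus $2\operatorname{genus}(R)-1$.
\end{thm}

\begin{thm}\label{cyclic}
For every $g\geq3$ there is a closed hyperbolic 3-manifold $M$, fibering over
the circle with fiber of genus $g$, with the following property. For all
$n\geq2$ and $m\geq 2n$, there is a cyclic cover $M_{n,m}\to M$ of degree
$mn$ which has a strongly irreducible Heegaard splitting of genus
$2m(g-1)+1$.
\end{thm}

\begin{thm}\label{gradient}
These manifolds $M$ have zero strong Heegaard gradient. More precisely, each
has a tower $\cdots\to M_2\to M_1\to M$, with $M_j\to M$ cyclic of degree
$d_j\to\infty$, such that for some $\kappa>0$ and all $j$,
\[
 \kappa\sqrt{d_j}\ \leq\ \sh(M_j)\ \leq\ 4(g-1)\sqrt{2d_j}.
\]
\end{thm}

The lower bound is Lackenby's; the upper bound is the new part.

To prove these theorems, we cut $N_h$ along two fibers and let the two
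resulting slabs exchange a thickened annulus each. Assuming Condition 1, let
\begin{eqnarray*}
 H &=& \big((R-\operatorname{int}C')\times[0,1]\big)\ \cup\
       \big(C\times[1,2]\big),\\
 H' &=& \big((R-\operatorname{int}C)\times[1,2]\big)\ \cup\
       \big(C'\times[0,1]\big),\\
 \Sigma &=& H\cap H'.
\end{eqnarray*}
In $H$, the second piece is attached to the first along $C\times\{1\}$ and
$h(C)\times\{0\}$. In $H'$, it is attached along $C'\times\{1\}$ and
$h^{-1}(C')\times\{2\}$.

\begin{lem}\label{euler}
We have $N_h=H\cup H'$, $\ \Sigma=\p H=\p H'$, and $\chi(\Sigma)=2\chi(R)$.
\end{lem}

\begin{proof}
The first two statements are immediate from Condition 1. The surface $\Sigma$
is the union, along circles, of
\[
 \big(R-\operatorname{int}(C\cup C')\big)\times\{1\},\qquad
 \big(R-\operatorname{int}(h(C)\cup C')\big)\times\{0\},
\]
and the four annuli $\p C\times[1,2]$ and $\p C'\times[0,1]$.
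\end{proof}

Note that $\Sigma$ contains $Y\times\{1\}$, which we identify with $Y$.
Reflecting $[0,2]$ about $1$ exchanges $H$ with $H'$, and exchanges the data
$(C,e,h)$ with $(C',e',h^{-1})$. The end condition is symmetric under this
exchange, so it will be enough to study $H$.

\section{Background on subsurfaces and mapping classes}

We shall use the following standard estimates.

\begin{lem}\label{basic}
The function $d_Z$ satisfies the triangle inequality, and is invariant under
homeomorphisms preserving $Z$. If $\gamma$ and $\gamma'$ cut $Z$, then:
\newline
(a) $d_Z(\gamma,\gamma')\leq1$ if they are disjoint;
\newline
(b) $d_Z(\gamma,\gamma')\leq2$ if $\gamma$ is an arc meeting $\gamma'$ at most
once.
\end{lem}

\begin{proof}
Only (b) needs comment. Consider an arc $p$ of $\pi_Z(\gamma)$ and a member
$q$ of $\pi_Z(\gamma')$ which cross once and cannot be made disjoint. Follow
$p$ from an endpoint to the crossing. If $q$ is an arc, continue along $q$ to
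$\p Z$. If $q$ is closed, go once around $q$ and return along $p$. Either way
we obtain an essential arc which can be pushed off both $p$ and $q$.
\end{proof}

A homeomorphism is \emph{fully supported} on $Z$ if it is the identity outside
$Z$ and its restriction to $Z$ represents a pseudo-Anosov class. The next
result is proved for the curve graph in \cite{MM1}. That graph is
quasi-isometric to the arc and curve graph by \cite[Lemma 2.2]{MM2}.

\begin{thm}[Masur--Minsky]\label{translate}
If $\psi$ is fully supported on $Z$ and $\gamma$ cuts $Z$, then
$d_Z(\gamma,\psi^k(\gamma))\to\infty$ as $k\to\infty$.
\end{thm}

We also need a special case of \cite[Theorem 6.1]{CLM}.

\begin{thm}[Clay--Leininger--Mangahas]\label{pA}
Let $Y$ and $W$ be proper subsurfaces of a closed surface $S$. Suppose that
some boundary component of each cuts the other, and that every curve in $S$
cuts $Y$ or $W$. If $\psi$ and $\theta$ are fully supported on $Y$ and $W$
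respectively, then $\psi^k\theta^k$ is pseudo-Anosov for all large $k$.
\end{thm}

By Thurston's theorem \cite{T}, the mapping torus of a pseudo-Anosov map is
hyperbolic. Finally, the lower bound in Theorem \ref{gradient} is the
following result of \cite{L2}.

\begin{thm}[Lackenby]\label{sqrt}
If $M_i\to M$ are finite regular covers, of degrees $d_i$, of a closed
hyperbolic 3-manifold, then $\sh(M_i)/\sqrt{d_i}$ is bounded away from zero.
\end{thm}

\section{Disks in product handlebodies}

The lemma in this section is a version of the estimate for $I$-bundles in
\cite[Section 12]{MS}. Tracking the saddles of a surface through a family of
fibers is also the method of \cite{BS}.

Let $F$ be a compact connected surface with boundary, and let $\Delta$ be an
essential disk in $F\times[0,1]$. Since $F\times\{0\}$ and $F\times\{1\}$ are
incompressible, $\p\Delta$ cannot be isotoped off $\p F\times\{1\}$. Put
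$\p\Delta$ in minimal position with $\p F\times\{0,1\}$. We may then assume
that it consists of $2r\geq2$ \emph{vertical sides} in $\p F\times[0,1]$,
together with $r$ essential arcs in each of $F\times\{0\}$ and
$F\times\{1\}$.

\begin{lem}\label{product}
There are essential arcs $a_0,a_1\subset F$, isotopic to disjoint arcs, such
that $a_i\times\{i\}\subset\p\Delta$ for $i=0,1$.
\end{lem}

\begin{proof}
Isotope $\Delta$, fixing its boundary, so that height is a Morse function on
its interior, with distinct critical values and no critical points near
$\p\Delta$. A regular level set consists of circles and $r$ arcs. For a
vertical side $v$, let $a_v(s)\subset F$ be the arc at height $s$ which has an
endpoint on $v$.

Since $\Delta$ is a disk, the proper homotopy class of $a_v(s)$ is determined
by the vertical side containing its other endpoint. That side can change only
at a saddle whose level component has four endpoints, one of them on $v$.
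Call any level component with four endpoints a \emph{cross}.

The crosses are disjoint, and each ends on four distinct vertical sides. If
we shrink each vertical side to a point, the crosses determine quadrilaterals
with disjoint interiors inscribed in a $2r$-gon. Each quadrilateral accounts
for two of the $2r-2$ triangles in a triangulation, so there are at most
$r-1$ crosses. They have at most $4r-4$ endpoints, lying on $2r$ sides. Hence
some side $v$ meets at most one cross.

Let $a_i=a_v(i)$. If $v$ meets no cross, then $a_0$ and $a_1$ are properly
homotopic, hence isotopic. Otherwise they are isotopic to the frontier arcs of
a neighborhood of the cross in $F$ which lie in the two quadrants adjacent to
the leg ending on $v$. These arcs are disjoint.
\end{proof}

\section{Proof that $H$ and $H'$ are handlebodies}

In this section and the next, $h$ satisfies the end condition. Set
\[
 F=R-\operatorname{int}C',\qquad P=F\times[0,1],\qquad J=C\times[1,2].
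\]
Then $H=P\cup J$, and $A=P\cap J$ is the union of the annuli $C\times\{1\}$
and $h(C)\times\{0\}$.

\begin{lem}\label{handlebody}
The manifolds $H$ and $H'$ are handlebodies.
\end{lem}

\begin{proof}
The set $b=e\cap F$ is a proper arc. By Condition 2, the disk
$B=b\times[0,1]$ misses $h(C)\times\{0\}$, and it meets $C\times\{1\}$ in one
spanning arc. A regular neighborhood $Q$ of $B\cup(C\times\{1\})$ in $P$ is
therefore a solid torus, in which $C\times\{1\}$ is longitudinal. Its frontier
is a single disk. So the closure $P_0$ of $P-Q$ is a handlebody, and
$h(C)\times\{0\}\subset\p P_0$.

Now $Q\cup J$ is a solid torus. It meets $P_0$ in the frontier disk of $Q$ and
in the annulus $h(C)\times\{0\}$, which is longitudinal in $Q\cup J$. Gluing
along the annulus does not change the homeomorphism type of $P_0$, and the
further gluing along the disk adds a 1-handle. Thus $H$ is a handlebody, and
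by symmetry so is $H'$.
\end{proof}

\section{Proof that $\Sigma$ is strongly irreducible}

\begin{lem}\label{disks}
If $D$ is an essential disk in $H$, then $\p D$ cuts $Y$ and
$d_Y(\p D,e)\leq8$.
\end{lem}

\begin{proof}
Put $\p D$ in minimal position with $\p Y\cup\p A$ in $\Sigma$, and make $D$
transverse to $A$. The cores of $A$ are non-trivial in $\pi_1N_h$, so every
circle of $D\cap A$ bounds a disk in $A$. We remove these circles by surgery,
without changing $\p D$.

If $D\cap A$ is now empty, let $\Delta=D$. Otherwise let $\Delta\subset D$ be
an outermost subdisk, with $\p\Delta=\eta\cup\zeta$, where $\eta\subset\p D$
and $\zeta\subset A$ are arcs.

\medskip\noindent
\textit{Claim 1:} $\Delta$ is an essential disk in $P$.

\medskip\noindent
\textit{Proof of Claim 1:}
Suppose $\Delta\subset J$. If $\Delta=D$, then $\p D$ is a core of an annulus
of $\p C\times[1,2]$, and so is non-trivial in $\pi_1N_h$. If $\Delta\neq D$,
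then $\eta$ is an inessential arc in one of these annuli, contradicting
minimal position. So $\Delta\subset P$.

Suppose $\p\Delta$ bounds a disk in $\p P$. That disk contains no component of
$\p A$. If $\Delta=D$, it therefore lies in $\Sigma$, which is impossible.
Otherwise it meets $\p A$ in a single arc. This arc and $\eta$ bound a bigon
in $\Sigma$, again contradicting minimal position.

\medskip
As noted in Section 4, it follows that $\p\Delta$ cannot be isotoped off
$\p F\times\{1\}$, which is part of $\p Y$. So $\p\Delta$ cuts $Y$ in $\p P$.

\medskip\noindent
\textit{Claim 2:} $\p D$ cuts $Y$, and $d_Y(\p D,\p\Delta)\leq3$.

\medskip\noindent
\textit{Proof of Claim 2:}
The curves $\p Y$ divide $\p\Delta$ into arcs. Call the arc containing $\zeta$
\emph{special}, if $\zeta$ exists. It lies outside $\operatorname{int}Y$.

Every other arc is an arc of $\p D$, and does not bound a bigon with $\p Y$ in
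$\p P$. Indeed, the boundary of such a bigon would miss
$\operatorname{int}A$. The bigon could not contain a component of $A$, so it
would lie in $\Sigma$. In particular, the arcs of $\p\Delta$ in $Y$ are
essential arcs of $\p D\cap Y$, and so $\p D$ cuts $Y$.

If the special arc bounds a bigon with $\p Y$, push it across. This merges it
with its two neighbors into one arc, which we now call special, and leaves
the other arcs unchanged. Repeat until $\p\Delta$ is in minimal position.

At the end, each arc of $\p\Delta\cap Y$ is either an arc of $\p D\cap Y$, or
is formed by joining two such arcs along a segment of $\p Y$. In the second
case it can be pushed off those two arcs. So some vertex of
$\pi_Y(\p\Delta)$ is within distance $1$ of some vertex of $\pi_Y(\p D)$. Both
sets have diameter at most $1$, and the claim follows.

\medskip
The curve $\p\Delta$ meets $A$ in at most one arc, so its geometric
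intersection number with $h(c)\times\{0\}$ is at most one. Put it in minimal
position with the disjoint curves $\p Y$, $\p F\times\{0\}$ and
$h(c)\times\{0\}$, and let $a_0,a_1$ be the arcs given by Lemma
\ref{product}.

Both arcs cut $Y$, since they are essential and $\p F\subset\p Y$. We have
$\pi_Y(a_1)\subset\pi_Y(\p\Delta)$, and $a_0$ meets $h(c)$ at most once. By
Conditions 2 and 3, the curve $h(c)$ misses $e$ and cuts $Y$. Lemma
\ref{basic} now gives
\begin{eqnarray*}
 d_Y(\p D,e) &\leq& d_Y(\p D,\p\Delta)+d_Y(\p\Delta,a_1)+d_Y(a_1,a_0)\\
 && {}+d_Y(a_0,h(c))+d_Y(h(c),e)\\
 &\leq& 3+1+1+2+1\ =\ 8 .
\end{eqnarray*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemmas \ref{euler} and \ref{handlebody}, $\Sigma$ is a Heegaard surface of
genus $2\operatorname{genus}(R)-1$. Suppose $D\subset H$ and $D'\subset H'$
are essential disks with disjoint boundaries. By Lemma \ref{disks} and its
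analogue for $H'$, both boundaries cut $Y$, and
\[
 d_Y(e,e')\leq d_Y(e,\p D)+d_Y(\p D,\p D')+d_Y(\p D',e')\leq 8+1+8=17.
\]
This contradicts Condition 4.
\end{proof}

\section{Proof that the end condition holds in cyclic covers}
\label{covers}

We first construct $M$. Fix $g\geq3$. Let $U$ and $V$ be surfaces of genus
$g-2$ and $1$, each with two boundary components. Glue them along their
boundaries to get a closed surface $S$ of genus $g$, with
$U\cap V=\sigma\cup\tau$.

Choose non-separating curves $c\subset U$ and $c'\subset V$, with thin annular
neighborhoods $C$ and $C'$. Choose a curve $e$ which misses $\tau$, crosses
$\sigma$ twice, and crosses each of $C$ and $C'$ once. Let
\begin{itemize}
\item $Y$ be the complement of the interiors of $C$, $C'$ and a thin annular
neighborhood of $\tau$;
\item $W$ be the complement of a thin open regular neighborhood of
$\sigma\cup e$.
\end{itemize}

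The arcs $e\cap U$ and $e\cap V$ are non-separating, so $W$ is connected. It
has two boundary components in $U$, each meeting $c$ once, and two in $V$,
each meeting $c'$ once. (When $g=3$, $W$ is a four-holed sphere and $Y$ is a
six-holed sphere.) The curve $\sigma$ is non-peripheral in $Y$, and $\tau$ is
non-peripheral in $W$.

A curve in $S$ which does not cut $Y$ is isotopic to $c$, $c'$ or $\tau$, and
each of these cuts $W$. Also, every component of $\p W$ cuts $Y$. So Theorem
\ref{pA} applies. Taking high powers and using Theorem \ref{translate}, we
find $\psi$ fully supported on $Y$ and $\theta$ fully supported on $W$ such
that $f=\psi\theta$ is pseudo-Anosov and
\begin{equation}\label{large}
 d_Y(e,\psi(e))\geq20,\qquad d_Y(\sigma,\psi(\sigma))\geq4,\qquad
 d_W(\tau,\theta(\tau))\geq3.
\end{equation}
Let $M$ be the mapping torus of $f$. It is closed and hyperbolic.

Let $S_\infty$ be the infinite cyclic cover of $S$ dual to $\tau$. The lifts
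of $\tau$ and $\sigma$ separate $S_\infty$. We index them from left to right
as
\[
 \ldots,\ \tau_0,\ \sigma_0,\ \tau_1,\ \sigma_1,\ \ldots,
\]
with a lift of $U$ between $\tau_i$ and $\sigma_i$. Let $t$ be the deck
transformation which raises indices by one. Write $Y_i,C_i,C'_i,c_i,c'_i,e_i$
for the lifts lying between $\tau_i$ and $\tau_{i+1}$. Write $W_i$ for the
lift of $W$ between $\sigma_i$ and $\sigma_{i+1}$; it contains $\tau_{i+1}$.

Lift $\psi$ so that it preserves every $Y_i$, and lift $\theta$ so that it
preserves every $W_i$. We keep the names $\psi$, $\theta$ and $f=\psi\theta$
for the lifts, which commute with $t$. Thus $\psi$ fixes every $\tau_i$, $C_i$
and $C_i'$ pointwise, and $\theta$ fixes every $\sigma_i$ and $e_i$ pointwise.

\begin{lem}\label{step}
Let $\gamma$ be a curve in $S_\infty$.
\newline
(a) If $\gamma$ cuts $Y_i$ and misses $\sigma_i$, then $\psi^{\pm1}(\gamma)$
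cuts both $W_{i-1}$ and $W_i$.
\newline
(b) If $\gamma$ cuts $W_{i-1}$ and misses $\tau_i$, then
$\theta^{\pm1}(\gamma)$ cuts both $Y_{i-1}$ and $Y_i$.
\end{lem}

\begin{proof}
(a) Each of $W_{i-1}$ and $W_i$ has a boundary component $\omega$ which cuts
$Y_i$ and misses $\sigma_i$. The curve $\psi^{\pm1}(\gamma)$ cuts $Y_i$ and
misses $\psi^{\pm1}(\sigma_i)$. If it could be isotoped off $\omega$, then
three applications of Lemma \ref{basic}(a) would give
$d_{Y_i}(\psi^{\pm1}(\sigma_i),\sigma_i)\leq3$. This contradicts
(\ref{large}).

(b) The curve $\theta^{\pm1}(\gamma)$ cuts $W_{i-1}$ and misses
$\theta^{\pm1}(\tau_i)$. If it could be isotoped off $\tau_i$, then
$d_{W_{i-1}}(\theta^{\pm1}(\tau_i),\tau_i)\leq2$, contradicting (\ref{large}).
Since $\tau_i$ is parallel to a boundary component of each of $Y_{i-1}$ and
$Y_i$, the result follows.
\end{proof}

The next lemma bounds the width of an iterated curve and describes one of its
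ends. We say that an annulus cuts a subsurface if its core does.

\begin{lem}\label{width}
For $k\geq1$, let $X_k=\theta f^{k-1}(C_0)$ and $X'_k=f^{-k}(C'_0)$.
\newline
(a) $X_k$ lies between $\sigma_{-k}$ and $\sigma_{k-1}$, and cuts $Y_{k-1}$.
If $k\geq2$, it misses $e_{k-1}$.
\newline
(b) $X'_k$ lies between $\sigma_{1-k}$ and $\sigma_k$, and cuts $Y_{1-k}$. If
$k\geq2$, it misses $e_{1-k}$.
\end{lem}

\begin{proof}
(a) The annulus $C_0$ lies between $\sigma_{-1}$ and $\sigma_0$, cuts
$W_{-1}$, and misses $\tau_0$. So the case $k=1$ follows from Lemma
\ref{step}(b).

Assume the statement for $k$. Then $\psi(X_k)$ lies between $\tau_{-k}$ and
$\tau_k$, and in particular misses $e_k$. It cuts $W_{k-1}$ by Lemma
\ref{step}(a). Hence $X_{k+1}=\theta\psi(X_k)$ lies between $\sigma_{-k-1}$
and $\sigma_k$, misses $e_k$, and cuts $Y_k$ by Lemma \ref{step}(b).

(b) We have $X'_1=\theta^{-1}(C'_0)$. The annulus $C'_0$ lies between
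$\sigma_0$ and $\sigma_1$, cuts $W_0$, and misses $\tau_1$. So the case $k=1$
follows from Lemma \ref{step}(b).

Assume the statement for $k$. Then $\psi^{-1}(X'_k)$ lies between $\tau_{1-k}$
and $\tau_{k+1}$, and in particular misses $e_{-k}$. It cuts $W_{-k}$ by Lemma
\ref{step}(a). Hence $X'_{k+1}=\theta^{-1}\psi^{-1}(X'_k)$ lies between
$\sigma_{-k}$ and $\sigma_{k+1}$, misses $e_{-k}$, and cuts $Y_{-k}$ by Lemma
\ref{step}(b).
\end{proof}

We now choose a lift of $f^n$ for which both of these ends fall in $Y_0$. Let
\[
 h_n=t^{1-n}f^n,\qquad S_m=S_\infty/\langle t^m\rangle .
\]
Since $h_n$ commutes with $t$, it descends to $S_m$.

\begin{lem}\label{holds}
If $n\geq2$ and $m\geq2n$, then $h_n:S_m\to S_m$ satisfies the end condition
with respect to the images of $C_0$, $C'_0$ and $Y_0$.
\end{lem}

\begin{proof}
We work first in $S_\infty$. By Lemma \ref{width}(a), the annulus
$t^{1-n}(X_n)$ lies between $\sigma_{1-2n}$ and $\sigma_0$, cuts $Y_0$, and
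misses $e_0$. It also misses $C'_0$, which lies to the right of $\sigma_0$.
Applying $\psi$, we see that
\[
 h_n(C_0)=\psi\, t^{1-n}(X_n)
\]
lies between $\tau_{1-2n}$ and $\tau_1$, cuts $Y_0$, and misses $\psi(e_0)$
and $C'_0$. By Lemma \ref{width}(b), the annulus
\[
 h_n^{-1}(C'_0)=t^{n-1}(X'_n)
\]
lies between $\tau_0$ and $\tau_{2n}$, cuts $Y_0$, and misses $e_0$.

Consider the open region between $\tau_{1-2n}$ and $\tau_1$, and the open
region between $\tau_0$ and $\tau_{2n}$. Each contains $Y_0$, $C_0$, $C'_0$,
$e_0$ and $\psi(e_0)$. Each consists of $2n\leq m$ consecutive fundamental
domains for $t$, so it embeds $\pi_1$-injectively in $S_m$. All the statements
above about missing and cutting therefore remain true in $S_m$.

Take the curves $e$ and $e'$ of Definition \ref{end} to be the images of
$\psi(e_0)$ and $e_0$. They cross $C_0$ and $C'_0$ once each, because $\psi$
fixes these annuli. We have just checked Conditions 1--3, and Condition 4 is
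the first inequality of (\ref{large}).
\end{proof}

\section{Proof of Theorem \ref{cyclic} and Theorem \ref{gradient}}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $M$ be as in Section \ref{covers}. It is the quotient of
$S_\infty\times\mathbb R$ by the group $\Z^2$ generated by
\[
 (x,s)\mapsto(t(x),s)\quad\text{and}\quad(x,s)\mapsto(f(x),s-2).
\]
In this basis, let
\[
 \Lambda_{n,m}=\big\langle\,(m,0),\ (1-n,n)\,\big\rangle,
\]
and let $M_{n,m}$ be the quotient of $S_\infty\times\mathbb R$ by
$\Lambda_{n,m}$. Then $M_{n,m}\to M$ is a regular cover with group
$\Z^2/\Lambda_{n,m}$. This group has order $mn$, and it is cyclic because
$\gcd(m,1-n,n)=1$.

The manifold $M_{n,m}$ is the mapping torus of $h_n:S_m\to S_m$, and $S_m$ has
genus $m(g-1)+1$. By Lemma \ref{holds} and Theorem \ref{criterion}, it has a
strongly irreducible splitting of genus $2m(g-1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
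The cover $M_{n,2n}$ has degree $d=2n^2$, and Theorem \ref{cyclic} gives
\[
 \sh(M_{n,2n})\ \leq\ 8n(g-1)\ =\ 4(g-1)\sqrt{2d}.
\]
Thus $\sh(M_{n,2n})/d\leq4(g-1)/n$, which tends to zero.

To obtain a tower, let $q=2n+1$ and $n'=qn$. Then
\[
 (2n',0)=q\,(2n,0),\qquad (1-n',n')=q\,(1-n,n)-(2n,0).
\]
So $\Lambda_{n',2n'}\subset\Lambda_{n,2n}$, and $M_{n',2n'}$ covers
$M_{n,2n}$. Set $n_1=2$, $n_{j+1}=n_j(2n_j+1)$, and $M_j=M_{n_j,2n_j}$. The
upper bound has just been proved, and the lower bound is Theorem \ref{sqrt}.
\end{proof}

\section{Brief discussion of the examples}

For $g=3$, the tower begins as follows.

\begin{center}
\begin{tabular}{cccc}
$n$ & degree of cover & genus of $\Sigma$ & $-\chi(\Sigma)/\text{degree}$\\
\hline
$2$ & $8$ & $17$ & $4$\\
$10$ & $200$ & $81$ & $4/5$\\
$210$ & $88200$ & $1681$ & $4/105$
\end{tabular}
\end{center}

These covers are cyclic, but they are not all dual to one homology class, so
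there is no conflict with the positive result of \cite{L1}. Bachman and
Schleimer \cite{BS} bound the genus of a strongly irreducible splitting of a
bundle from below by the translation distance of the monodromy in the curve
graph. There is no conflict here either: $c'$ misses both $c$ and $h_n(c)$,
so that distance is at most two.

The construction needs a monodromy with a large subsurface projection, and so
it does not apply to an arbitrary manifold. We do not know whether any closed
hyperbolic 3-manifold has positive strong Heegaard gradient.

\end{document}
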